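\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\top}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{An asymptotic formula for complex equiangular lines\\ with a prescribed angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N^{\C}_{1/a}(d)$ be the largest number of lines in $\C^d$ whose pairwise angles all equal $\arccos(1/a)$. We prove that $N^{\C}_{1/a}(d)=(1+o(1))a^4$ for $a^2\log a\le d\le a^4/4$, as $a$ tends to infinity through arbitrary real values. The proof has two parts. First, we show that $N^{\C}_{1/a}(d)\le (a^2-1)^2$ up to dimension $a^4/4-O(a^3)$, with equality only if the lines attain the absolute bound in their span. This extends a theorem of Balla from dimensions of order $a^3$ to the optimal order $a^4$. Second, for every large real $a$ we construct $(1-o(1))a^4$ such lines in dimension $a^2\log a$. In contrast with the real case, the bound is therefore asymptotically sharp for every small angle.
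\end{abstract}

\section{Introduction}
Lines through the origin of $\R^d$ or $\C^d$ are {\bf equiangular} with inner product $\alpha$ if unit vectors $x,y$ on any two of them satisfy $|\langle x,y\rangle|=\alpha$. By the {\bf absolute bound}, there are at most $d(d+1)/2$ such lines in $\R^d$ and at most $d^2$ in $\C^d$; see \cite{LS,DGS}. A set of $n^2$ equiangular lines in $\C^n$ is called a {\bf SIC}, and its inner product is $1/\sqrt{n+1}$.

Lemmens and Seidel \cite{LS} asked for the maximum when the angle is prescribed. We write $\alpha=1/a$, and denote the real and complex maxima by $N^{\R}_{1/a}(d)$ and $N^{\C}_{1/a}(d)$. For $d<a^2$ both are at most $d(a^2-1)/(a^2-d)$, the {\bf relative bound}. For larger $d$, semidefinite programming gives a real bound that does not grow with the dimension.

\begin{thm}[Yu \cite{Yu}; Kao and Yu \cite{KY}]\label{thm:KY}
Let $a\ge3$ be an odd integer. Then $N^{\R}_{1/a}(d)\le\frac12(a^2-1)(a^2-2)$ for all $d$ up to a threshold of the form $3a^2+(12/\sqrt5)a+O(1)$.
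\end{thm}

Balla \cite{Balla} extended this by a projection method, proving that
\begin{equation}\label{eq:real}
N^{\R}_{1/a}(d)\le\max\left\{\tfrac12(a^2-1)(a^2-2),\ 2d\right\}.
\end{equation}
The first term is asymptotically attained by the lines of de Caen \cite{deCaen}, which have $a=2^t+1$. On the other hand, Neumann's theorem \cite{LS} says that $N^{\R}_{1/a}(d)\le2d$ unless $a$ is an odd integer.

The corresponding complex result covers a much shorter range.

\begin{thm}[Balla \cite{Balla}]\label{thm:Balla}
Let $a>1$ and $D_{\mathrm B}(a)=a^3+2a^2+2a+1$. If $d\le D_{\mathrm B}(a)$, then $N^{\C}_{1/a}(d)\le(a^2-1)^2$, and a set attaining this bound is a SIC in a subspace of dimension $a^2-1$. If $d>D_{\mathrm B}(a)$, then $N^{\C}_{1/a}(d)\le(a+1)(d+3a^2)$.
\end{thm}

The first bound is attained by SICs. It is asymptotically attained by the lines that come from Singer difference sets \cite{GR}, for which $a=(q+1)/\sqrt q$ with $q$ a prime power. These examples involve only a discrete set of angles.

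Our main result determines $N^{\C}_{1/a}(d)$ asymptotically for every small angle.

\begin{thm}\label{thm:main}
As the real number $a$ tends to infinity,
\[
N^{\C}_{1/a}(d)=(1+o(1))\,a^4\qquad\text{uniformly for } a^2\log a\le d\le a^4/4 .
\]
\end{thm}

The range is close to best possible. For any fixed $\eps>0$, the formula fails for $d\le(1-\eps)a^2$ by the relative bound, and it fails for $d\ge(\frac12+\eps)a^4$ by Remark~\ref{rmk:paley}.

The upper bound in Theorem~\ref{thm:main} follows from a complex counterpart of \eqref{eq:real}.

\begin{thm}\label{thm:upper}
Let $a\ge40$ be a real number. Then for every $d$,
\[
N^{\C}_{1/a}(d)\le\max\left\{(a^2-1)^2,\ \Big(4+\frac{220}{a}\Big)d\right\}.
\]
If $d\le D(a):=(a^2-1)^2/(4+220/a)$, then any $(a^2-1)^2$ equiangular lines in $\C^d$ with inner product $1/a$ form a SIC in a subspace of dimension $a^2-1$.
\end{thm}

Table~\ref{tb:range} compares the ranges in Theorems~\ref{thm:Balla} and~\ref{thm:upper}.

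\begin{table}[h]
\centering
\begin{tabular}{c|ccc}
$a$ & 40 & 100 & 200\\ \hline
$D_{\mathrm B}(a)$ & 67\,281 & 1\,020\,201 & 8\,080\,401\\
$\lfloor D(a)\rfloor$ & 269\,136 & 16\,125\,806 & 313\,709\,804
\end{tabular}
\caption{Dimensions up to which the bound $(a^2-1)^2$ is proved}
\label{tb:range}
\end{table}

The lower bound comes from a construction in which the angle varies continuously.

\begin{thm}\label{thm:lower}
For every sufficiently large real number $a$ and every $d\ge a^2\log a$,
\[
N^{\C}_{1/a}(d)\ge\Big(1-O\big((\log a)^{-1/30}\big)\Big)\,a^4 .
\]
\end{thm}

Theorem~\ref{thm:upper} also gives exact values.

\begin{cor}\label{cor:sic}
Suppose that $n\ge1599$ and that $\C^n$ contains a SIC. Put $a=\sqrt{n+1}$. Then $N^{\C}_{1/a}(d)=n^2$ for $n\le d\le D(a)$, and every maximum construction is a SIC in an $n$-dimensional subspace.
\end{cor}

For instance, the SIC in dimension $n=19603$ from \cite{ABGHM} remains optimal for its angle up to $d=6\cdot10^7$, whereas Theorem~\ref{thm:Balla} stops below $2.8\cdot10^6$. Zauner's conjecture \cite{Zauner} asserts that SICs exist for all $n$. A proof has recently been reported (see the introduction of \cite{VLO}), but none of our arguments depends on it.

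We obtain nothing new on the attainability of the real absolute bound, which is asked about in \cite{KY} and remains open.

Section~\ref{sec:constraints} recalls Balla's projection inequality and the consequences we need. Section~\ref{sec:upper} attaches a nonnegative real matrix to a set of complex lines and proves Theorem~\ref{thm:upper}. Section~\ref{sec:construction} gives the construction and proves Theorems~\ref{thm:lower} and~\ref{thm:main}. Open problems are collected in Section~\ref{sec:questions}, and a lemma on prime powers is proved in Appendix~\ref{sec:primes}.

Throughout, a set of $N$ equiangular lines is represented by vectors $x_1,\dots,x_N\in\C^d$ scaled so that
\[
\|x_i\|^2=a,\qquad |x_i^*x_j|=1\quad(i\ne j).
\]
Their Gram matrix is $G$, and its rank is $r$. We put $n=a^2-1$, which need not be an integer, and $s=N+n$. The all-ones matrix is $J$, and logarithms are natural.

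\section{Semidefinite constraints}\label{sec:constraints}
The method of this section is due to Balla \cite{Balla}. We give the short proofs in the form needed later.

\subsection{Projection inequality}
Let $F=\sum_ix_ix_i^*$ be the {\bf frame operator}. Its nonzero eigenvalues $\lambda=\lambda_1\ge\dots\ge\lambda_r$ are those of $G$. Let $e_1,\dots,e_r$ be corresponding orthonormal eigenvectors of $F$. Equiangularity gives
\begin{equation}\label{eq:basic}
x_i^*Fx_i=s,\qquad \sum_k\lambda_k=aN,\qquad \sum_k\lambda_k^2=Ns,\qquad \lambda\le N-1+a\le s,
\end{equation}
where the bound on $\lambda$ comes from the absolute row sums of $G$.

\begin{lemma}[Balla \cite{Balla}]\label{lem:proj}
For every complex $d\times d$ matrix $M$,
\[
\sum_{i=1}^N|x_i^*Mx_i|^2\le n\tr(M^*M)+\frac1s|\tr(MF)|^2 .
\]
\end{lemma}
\begin{proof}
In the Frobenius inner product, the matrices $x_ix_i^*$ have Gram matrix $nI+J$, whose inverse is $(I-J/s)/n$. Put $c_i=x_i^*Mx_i$, so that $\sum_ic_i=\tr(MF)$. The projection of $M$ onto the span of the $x_ix_i^*$ has squared norm $c^*(nI+J)^{-1}c$, and this is at most $\tr(M^*M)$.
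\end{proof}

Write $w_{ik}=|e_k^*x_i|^2$. Then $\sum_iw_{ik}=\lambda_k$ and $\sum_k\lambda_kw_{ik}=s$. Taking $M=e_1e_k^*$ in Lemma~\ref{lem:proj} gives
\begin{equation}\label{eq:fourth}
\sum_iw_{i1}^2\le n+\frac{\lambda^2}{s},\qquad\qquad \sum_iw_{i1}w_{ik}\le n\quad(k\ge2).
\end{equation}

\subsection{The two largest eigenvalues}

\begin{lemma}\label{lem:gap}
Let $a\ge3$ and $N\ge n^2$. Suppose that the lines are not a SIC in an $n$-dimensional subspace. Then
\[
\lambda>\Big(1-\frac1a\Big)s,\qquad w_{i1}\ge\frac{a-2}{a-1}\ \text{ for all } i,\qquad \lambda_2\le\frac{a-1}{a-2}\,n .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:basic} and \eqref{eq:fourth},
\[
s\lambda=\sum_k\lambda_k\sum_iw_{i1}w_{ik}\le anN+\frac{\lambda^3}{s}.
\]
Thus $h(\lambda)\ge0$, where $h(t)=t^3-s^2t+anNs$. The assumption $N\ge n^2$ gives $s\ge a^2n$, and hence $anNs\le s^3/a$. Therefore
\begin{align*}
h(s/a)&=-\frac{ns}{a^3}(N-1)(N-n^2)\le0,\\
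h(s-s/a)&\le\frac{s^3}{a}\Big(1-\Big(1-\frac1a\Big)\Big(2-\frac1a\Big)\Big)<0 .
\end{align*}
Since $h$ is convex on $(0,\infty)$, it is negative on $(s/a,\,s-s/a]$.

By \eqref{eq:basic} we have $\lambda\ge s/a$, with equality only if all the $\lambda_k$ are equal. In the case of equality, $h(s/a)\ge0$ forces $N=n^2$. Then $r=aN/\lambda=n$, which was excluded. Hence $\lambda>s-s/a$.

Next apply Lemma~\ref{lem:proj} to $M=x_ie_1^*$. This gives
\[
\lambda+nw_{i1}\le an+\frac{\lambda^2}{s}w_{i1}\le an+\lambda w_{i1}.
\]
So $w_{i1}\ge1-an/\lambda\ge1-1/(a-1)$, because $an\le s/a$. Finally, \eqref{eq:fourth} gives $\lambda_2\min_iw_{i1}\le n$.
\end{proof}

\section{Upper bound for complex equiangular lines}\label{sec:upper}
In the real case, the negative inner products define a graph, and the nonnegativity of its adjacency matrix restricts the spectrum. For complex lines we use instead the weights $1-\operatorname{Re}G_{ij}$, after a suitable choice of phases. The only property of these weights that we need is that the cube of their matrix has nonnegative trace. For graphs this is a familiar tool; see for example \cite{RST}.

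\subsection{Reduction to a real matrix}
In this subsection the hypotheses of Lemma~\ref{lem:gap} are in force. Multiply each $x_i$ by a unit scalar so that $f_i:=e_1^*x_i$ is positive. This {\bf switching} does not change the lines. Now $f_i^2=w_{i1}$ and
\[
G=ff^{\T}+K,
\]
where $K$ is positive semidefinite with nonzero eigenvalues $\lambda_2,\dots,\lambda_r$. Note that $r\ge2$, since $a>1$. Put
\[
\mu=a-1,\qquad \sigma=s-\lambda\ge0,\qquad \kappa=\tr K=aN-\lambda .
\]
By \eqref{eq:basic},
\begin{equation}\label{eq:kappa}
\mu(N-1)\le\kappa\le as,\qquad \tr K^2=Ns-\lambda^2=\sigma(s+\lambda)-ns .
\end{equation}

Let $R=(K+\overline K)/2$ be the entrywise real part of $K$. The matrix $\overline K$ is positive semidefinite and has the same spectrum as $K$. In particular $\tr(K\overline K)\ge0$, and so
\begin{equation}\label{eq:R}
0\preceq R\preceq\lambda_2I,\qquad \tr R=\kappa,\qquad \tr R^2\ge\tfrac12\tr K^2 .
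\end{equation}
Define the {\bf weight matrix}
\[
B:=\mu I+J-\operatorname{Re}G=(\mu I-R)+(J-ff^{\T}).
\]
It is real and symmetric, with zero diagonal and nonnegative entries. The next lemma bounds its second summand.

\begin{lemma}\label{lem:theta}
The matrix $J-ff^{\T}$ has at most one positive eigenvalue, and its largest eigenvalue is at most $\sigma+n$.
\end{lemma}
\begin{proof}
The matrix is a difference of two positive semidefinite matrices of rank one. Its spectrum therefore consists of numbers $\theta\ge0$ and $-\theta'\le0$, together with $N-2$ zeros. The traces of the matrix and of its square give
\[
\theta-\theta'=N-\lambda=\sigma-n,\qquad \theta\theta'=N\lambda-\Big(\sum_if_i\Big)^2=\sum_{i<j}(f_i-f_j)^2 .
\]
By Lemma~\ref{lem:gap} we have $f_i+f_j\ge1$. Using \eqref{eq:fourth} and \eqref{eq:kappa}, we get
\[
\theta\theta'\le\sum_{i<j}(f_i^2-f_j^2)^2=N\sum_iw_{i1}^2-\lambda^2\le\frac ns(Ns-\lambda^2)\le2n\sigma .
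\]
If $\theta>\sigma+n$, then $\theta'>2n$ and so $\theta\theta'>2n\sigma$, a contradiction.
\end{proof}

\begin{prop}\label{prop:cubic}
Let $y=\tr R^2/\kappa$. Then
\[
\kappa\,(y-\mu)(y-2\mu)\le(\sigma+n+\mu)^3+\lambda_2^3+\mu^3 .
\]
\end{prop}
\begin{proof}
Let $\beta_1\ge\dots\ge\beta_N$ be the eigenvalues of $B$, and let $\gamma_1\ge\dots\ge\gamma_N$ be those of $\mu I-R$. By \eqref{eq:R}, $\gamma_1\le\mu$ and $\gamma_N\ge-\lambda_2$. Lemma~\ref{lem:theta} and Weyl's inequalities give $\beta_1\le\sigma+n+\mu$ and $\beta_{i+1}\le\gamma_i$ for $i<N$. Since $B$ has nonnegative entries,
\[
0\le\tr B^3\le(\sigma+n+\mu)^3+\lambda_2^3-\tr(R-\mu I)^3 .
\]
By the Cauchy--Schwarz inequality, $\tr R^3\ge(\tr R^2)^2/\tr R=\kappa y^2$. By \eqref{eq:kappa}, $\mu^3N\le\mu^2\kappa+\mu^3$. Hence
\[
\tr(R-\mu I)^3\ge\kappa y^2-3\mu\kappa y+3\mu^2\kappa-\mu^3N\ge\kappa(y-\mu)(y-2\mu)-\mu^3 .
\]
The two displayed inequalities prove the claim.
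\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Both assertions of Theorem~\ref{thm:upper} follow at once from the next statement, since $r\le d$.

\begin{thm}\label{thm:dichotomy}
Let $a\ge40$ and $N\ge n^2$. Then either the lines form a SIC in an $n$-dimensional subspace, or $N<(4+220/a)\,r$.
\end{thm}
\begin{proof}
Suppose that the first alternative fails, and keep the notation above. Define $z$ by $\tr K^2=za\kappa$. By Lemma~\ref{lem:gap},
\[
z\le\frac{\lambda_2}{a}\le\frac{a(a-1)}{a-2}\le a+2 .
\]
We claim that in fact
\begin{equation}\label{eq:z}
z\le4+203/a .
\end{equation}

To prove the claim we may assume $z>4$. By \eqref{eq:R} we have $y\ge za/2>2a$. By \eqref{eq:kappa} we have $\kappa\ge(a-1)(n^2-1)\ge0.97a^5$. So the left side in Proposition~\ref{prop:cubic} is at least
\[
\kappa(y-a)(y-2a)\ge\frac{0.97}{4}\,a^7(z-2)(z-4).
\]

We now bound the right side. By Lemma~\ref{lem:gap} and \eqref{eq:kappa},
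\[
\Big(2-\frac1a\Big)s\sigma\le\sigma(s+\lambda)=za\kappa+ns\le(z+1)a^2s .
\]
Since $a\ge40$, it follows that $\sigma+n+\mu\le0.513(z+3)a^2$. Lemma~\ref{lem:gap} also gives
\[
\lambda_2^3+\mu^3\le1.1a^6\le0.0033(z+3)^3a^6 .
\]
Thus the right side is at most $0.14(z+3)^3a^6$. Comparing the two sides, we obtain
\begin{equation}\label{eq:key}
a\le\frac{0.6\,(z+3)^3}{(z-2)(z-4)}\le0.6\Big(z+15+\frac{172}{z-4}\Big).
\end{equation}

The last expression in \eqref{eq:key} is convex in $z$. It equals $29.1$ at $z=12$, and it is at most $0.6a+13$ at $z=a+2$. Both values are less than $a$, so $z<12$. On $[4,12]$ the convex function $(z+3)^3/(z-2)$ is at most $337.5$. The first inequality in \eqref{eq:key} now gives $z-4\le203/a$, which proves \eqref{eq:z}.

Finally, $K$ has rank $r-1$, so $\kappa^2\le(r-1)\tr K^2$. Equivalently, $\kappa\le za(r-1)$. With \eqref{eq:kappa} and \eqref{eq:z}, this yields
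\[
N-1\le\frac{4a+203}{a-1}(r-1)\le\Big(4+\frac{220}{a}\Big)(r-1).\qedhere
\]
\end{proof}

\begin{rmk}\label{rmk:paley}
The constant $4$ cannot be replaced by a number smaller than $2$. To see this, we deform the Paley frames of \cite{Renes}. Let $q\equiv3\pmod 4$ be a prime with $q\ge a^2$. Let $Q=(\chi(u-v))_{u,v\in\F_q}$, where $\chi$ is the quadratic character. Then $Q^{\T}=-Q$, $QJ=0$ and $Q^2=J-qI$. By continuity, some $\phi\in(0,\pi/2]$ satisfies $\sqrt q\sin\phi=a-\cos\phi$. The matrix
\[
(a-\cos\phi)I+(\cos\phi)J+\mathrm i(\sin\phi)Q
\]
is positive semidefinite of rank $(q+1)/2$. Its diagonal entries equal $a$, and its other entries have modulus $1$. By the prime number theorem in arithmetic progressions, $N^{\C}_{1/a}(d)\ge(2-o(1))d$ for $d\ge a^2$ as $a\to\infty$.
\end{rmk}

\section{Construction for every small angle}\label{sec:construction}
De Caen \cite{deCaen} obtained equiangular lines from mutually unbiased bases by adding one coordinate for each basis; see Jedwab and Wiebe \cite{JW} for complex constructions of this kind. We apply this device to a weighted direct sum of many rescaled copies of the bases of Wootters and Fields \cite{WF}.

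The weights must be nonnegative, while equiangularity calls for a sequence that changes sign. The signs will be supplied by quadratic Gauss sums.

Let $p$ be an odd prime and $q=p^m$. Put $\omega=e^{2\pi\mathrm i/p}$ and $\psi(t)=\omega^{\Tr t}$, where $\Tr\colon\F_q\to\F_p$ is the trace. Let $\chi$ be the quadratic character of $\F_q$.

\subsection{Perfect sequences and sign patterns}
A real sequence $c=(c_h)_{h\in\F_p}$ is {\bf perfect} if its Fourier transform $\widehat c(k)=\sum_hc_h\omega^{-hk}$ has modulus $1$ for every $k\in\F_p$. We write $\|c\|_1=\sum_h|c_h|$.

\begin{lemma}\label{lem:perfect}
Let $p\ge11$ and $1\le\rho\le2$. Then there is a perfect sequence with $\|c\|_1=\rho$.
\end{lemma}
\begin{proof}
For $\phi\in[0,\pi]$, define $c$ by $\widehat c(\pm1)=e^{\pm\mathrm i\phi}$ and $\widehat c(k)=1$ for $k\ne\pm1$. This sequence is real and perfect, and it depends continuously on $\phi$. For $\phi=0$ we have $c_h=\delta_{h,0}$, so $\|c\|_1=1$. For $\phi=\pi$ we have $c_h=\delta_{h,0}-\frac4p\cos(2\pi h/p)$, so
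\[
\|c\|_1\ge1-\frac4p+\frac4p\sum_{h\ne0}\cos^2\frac{2\pi h}{p}=3-\frac8p>2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:signs}
Suppose $\sqrt q\ge p\,2^p$. For any signs $\eps_h\in\{\pm1\}$, $h\in\F_p$, there is $\xi\in\F_q\setminus\F_p$ such that $\chi(\xi+h)=\eps_h$ for all $h$.
\end{lemma}
\begin{proof}
Weil's bound \cite[Theorem 5.41]{LN} says that $|\sum_{t\in\F_q}\chi(g(t))|\le(\deg g-1)\sqrt q$ for every monic squarefree polynomial $g$ of positive degree. Expanding the product below, we get
\[
\sum_{t\in\F_q}\prod_{h\in\F_p}\big(1+\eps_h\chi(t+h)\big)\ge q-2^p(p-1)\sqrt q\ge2^p\sqrt q .
\]
The elements $t\in\F_p$ contribute at most $p\,2^{p-1}$ in total. So the product is positive for some $t=\xi\notin\F_p$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:main}}

\begin{thm}\label{thm:construction}
Let $p\ge11$ be a prime, and let $q$ be a power of $p$ with $\sqrt q\ge p\,2^p$. Then
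\[
N^{\C}_{1/a}\big((p+1)q\big)\ge q^2\qquad\text{for every real } a\in[\sqrt q+1,\ 2\sqrt q+1].
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:perfect}, choose a perfect sequence $c$ with $\|c\|_1=(a-1)/\sqrt q$. By Lemma~\ref{lem:signs}, choose $\xi\notin\F_p$ such that
\begin{equation}\label{eq:signs}
|c_h|\,\chi(\xi+h)=c_h\qquad\text{for all } h\in\F_p .
\end{equation}
For $(b,u)\in\F_q^2$, define $v_{b,u}\in\C^{\F_p\times\F_q}$ by
\[
v_{b,u}(h,t)=q^{-1/4}|c_h|^{1/2}\,\psi\big((\xi+h)(bt^2+2ut)\big).
\]
Put $x_{b,u}=v_{b,u}\oplus\mathbf e_b\in\C^{(p+1)q}$, where $\{\mathbf e_b\}$ is the standard basis of $\C^{\F_q}$.

First consider two vectors with the same $b$. Since $\xi+h\ne0$, orthogonality of characters gives
\[
\langle x_{b,u},x_{b,u'}\rangle=\sqrt q\,\|c\|_1\,\delta_{u,u'}+1 .
\]
This equals $a$ if $u=u'$, and $1$ otherwise.

Now let $b\ne b'$, and put $\zeta=(u-u')^2/(b-b')$. The Gauss sum $\Gamma=\sum_t\psi(t^2)$ has modulus $\sqrt q$, and $\sum_t\psi(jt^2)=\chi(j)\Gamma$ for $j\ne0$. Completing the square and using \eqref{eq:signs}, we get
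\begin{align*}
\langle x_{b,u},x_{b',u'}\rangle
&=\frac{\Gamma}{\sqrt q}\,\chi(b-b')\sum_{h\in\F_p}|c_h|\,\chi(\xi+h)\,\psi\big(-(\xi+h)\zeta\big)\\
&=\frac{\Gamma}{\sqrt q}\,\chi(b-b')\,\psi(-\xi\zeta)\,\widehat c(\Tr\zeta).
\end{align*}
This has modulus $1$. Hence the $q^2$ vectors $x_{b,u}$ span equiangular lines with inner product $1/a$.
\end{proof}

To make $q^2$ close to $a^4$, we need a prime power just below $(a-1)^2$ whose prime is very small. The following lemma is proved in Appendix~\ref{sec:primes}.

\begin{lemma}\label{lem:prime}
For every sufficiently large real $T$, there are a prime $p\in(T/8,T/4]$ and a positive integer $m$ such that $0\le T-m\log p\le T^{-1/30}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:prime} with $T=2\log(a-1)$, and put $q=p^m$. Then
\[
e^{-T^{-1/30}}(a-1)^2\le q\le(a-1)^2,\qquad \tfrac14\log(a-1)<p\le\tfrac12\log a .
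\]
For large $a$ it follows that $p\ge11$, $p\,2^p\le\sqrt q$ and $\sqrt q+1\le a\le2\sqrt q+1$. Theorem~\ref{thm:construction} gives $q^2=\big(1-O((\log a)^{-1/30})\big)a^4$ lines in dimension $(p+1)q\le a^2\log a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\le a^4/4$, Theorem~\ref{thm:upper} gives $N^{\C}_{1/a}(d)\le(1+55/a)a^4$. For $d\ge a^2\log a$, Theorem~\ref{thm:lower} gives the matching lower bound.
\end{proof}

\section{Further questions}\label{sec:questions}
Theorem~\ref{thm:main} leaves a gap at each end of its range. At the upper end, Theorem~\ref{thm:upper} and Remark~\ref{rmk:paley} differ by a factor of two.

\begin{question}
What is the largest constant $c\in[\frac14,\frac12]$ such that $N^{\C}_{1/a}(d)\le(a^2-1)^2$ for $d\le(c-o(1))a^4$?
\end{question}

At the lower end, the factor $\log a$ comes from the size of the prime $p$. For the angles of SICs and of Singer difference sets, dimension $(1+o(1))a^2$ is enough.

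\begin{question}
Does Theorem~\ref{thm:lower} hold, with $(1-o(1))a^4$ lines, in dimension $O(a^2)$ for every large $a$? Can the dimension be $(1+o(1))a^2$ along a sequence of transcendental $a$?
\end{question}

Our construction has no direct real version. Indeed, a function on $\F_p$ with values $\pm1$ cannot have mean zero when $p$ is odd, so it is not a combination of nontrivial characters.

\begin{question}
Is the first term of \eqref{eq:real} asymptotically attained in dimension $o(a^4)$ for all large odd integers $a$?
\end{question}

\appendix
\section{Proof of Lemma~\ref{lem:prime}}\label{sec:primes}
This is a standard application of Vaughan's identity and van der Corput's method. Put $P=T/8$ and $e(x)=e^{2\pi\mathrm ix}$. For an integer $k\ge1$, let $\Phi(x)=kT/\log x$. Below, $\eps>0$ is arbitrarily small, and implied constants depend only on $\eps$. We first show that
\begin{equation}\label{eq:expsum}
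S_k:=\sum_{P<l\le2P}\Lambda(l)\,e(\Phi(l))\ll k^{1/6}P^{23/24+\eps},
\end{equation}
where $\Lambda$ is the von Mangoldt function.

We use the third derivative test \cite[Theorem 5.11]{Titchmarsh}. It says that if $|g'''|\asymp Y/V^3$ on an interval $I$ of length $O(V)$, where $V\ge1$, then $\sum_{v\in I}e(g(v))\ll V^{1/2}Y^{1/6}+VY^{-1/6}$. In particular,
\begin{equation}\label{eq:vdc}
\sum_{v\in I}e(g(v))\ll k^{1/6}\,V\,P^{-1/12+\eps}\quad\text{if } V\gg P^{1/2}\text{ and } P^{1/2-\eps}\ll Y\ll kP .
\end{equation}
The derivative we need is
\[
\frac{\partial^3}{\partial v^3}\Phi(uv)=-\frac{kT}{v^3}\,\gamma(\log uv),\qquad \gamma(L)=2L^{-2}+6L^{-3}+6L^{-4}.
\]

Apply Vaughan's identity \cite[Section 13.4]{IK} with both parameters equal to $P^{1/3}$. After partial summation, dyadic decomposition and the divisor bound, $|S_k|$ is at most $O(P^{\eps})$ times the largest sum of one of the following two types.

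{\bf Type I.} These are the sums
\[
\sum_{u\le P^{1/3}}\Big|\sum_{v\in I_u}e(\Phi(uv))\Big|,
\]
where each $I_u\subseteq(P/u,2P/u]$ is an interval. Apply \eqref{eq:vdc} with $V=P/u$ and $Y=kT/\log^2P$, and sum over $u$. The result is $O(k^{1/6}P^{11/12+\eps})$.

{\bf Type II.} These are the sums
\[
W=\Big|\sum_{\substack{U<u\le2U,\ V<v\le2V\\ P<uv\le2P}}b_uc_v\,e(\Phi(uv))\Big|,
\]
where $|b_u|,|c_v|\le1$, $UV\asymp P$ and, by symmetry, $P^{1/3}\ll U\le V$. By the Cauchy--Schwarz inequality,
\[
W^2\ll V\sum_{u,u'}\Big|\sum_{v\in I_{u,u'}}e\big(\Phi(uv)-\Phi(u'v)\big)\Big|
\]
for certain intervals $I_{u,u'}\subseteq(V,2V]$. The terms with $u=u'$ contribute $O(UV^2)=O(P^{5/3})$. For $u\ne u'$, note that $|\gamma'(L)|\asymp L^{-3}$. By the mean value theorem, \eqref{eq:vdc} applies with
\[
Y=\frac{kT\,|u-u'|}{U\log^3P}.
\]
Hence $W^2\ll P^{5/3}+k^{1/6}P^{23/12+\eps}$. This proves \eqref{eq:expsum}.

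Proper prime powers contribute $O(P^{1/2+\eps})$ to $S_k$, and $\sum_{P<p\le2P}\log p\asymp P$. Consider the probability measure on $\R/\mathbb Z$ that gives the point $T/\log p$ mass proportional to $\log p$, for each prime $p\in(P,2P]$. By \eqref{eq:expsum} and the Erd\H{o}s--Tur\'an inequality, its discrepancy is
\[
\ll\frac1H+\sum_{k\le H}\frac{k^{1/6}P^{-1/24+\eps}}{k}\ll P^{-1/28+\eps},\qquad\text{where } H=\lfloor P^{1/28}\rfloor .
\]
So for large $T$, there is a prime $p\in(P,2P]$ for which the fractional part of $T/\log p$ is at most $T^{-1/29}$. With $m=\lfloor T/\log p\rfloor$ we obtain
\[
0\le T-m\log p\le T^{-1/29}\log T\le T^{-1/30},
\]
as required. \qed

\end{document}
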